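\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\point}{\vspace{3mm}\par\noindent\refstepcounter{subsection}}
\newcommand{\tpoint}[1]{\point{\bf\thesubsection.} {\em #1. ---} }
\newcommand{\epoint}[1]{\point\thesubsection. {\em #1.} }
\newcommand{\bpoint}[1]{\point{\bf\thesubsection. #1.} }

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Massey products via a triangular representation]
{Massey products $\langle y,x,\ldots,x,y\rangle$ via a triangular representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55S30, Secondary 12G05, 14H30}
\keywords{Massey products, Galois cohomology, Section conjecture, Lower central series}

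\begin{document}

\begin{abstract}
We give a one-page proof of Wickelgren's formula for the Massey products $\langle y,x,\ldots,x,y\rangle$ attached to nilpotent sections of the fundamental group of $\mathbb{P}^1-\{0,1,\infty\}$. Her unipotent representation of the geometric fundamental group is not equivariant for the usual Galois action by diagonal matrices. Adding one off-diagonal entry to these matrices makes it equivariant, and the formula can then be read from a matrix product. The same device shows that certain Massey products $\langle x,\ldots,x,y,x,\ldots,x,y\rangle$ contain $0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and $G=\Gal(k^s/k)$. The curve $\cX=\mathbb{P}^1_k-\{0,1,\infty\}$ maps to its generalized Jacobian $\Jac\cX\cong\mathbb{G}_m\times\mathbb{G}_m$ by $z\mapsto(z,1-z)$. Rational points of either variety split the map from its \'etale fundamental group to $G$, and one can ask which splittings for $\Jac\cX$ come from splittings for $\cX$. Wickelgren \cite{W} found a necessary condition in terms of a Massey product. Splittings given by points of $\cX$ satisfy the condition automatically, and this yields relations in Galois cohomology.

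To state them, fix $n\geq3$ and a set $\Sigma$ of primes containing neither the characteristic of $k$ nor a divisor of $(n-2)!$. Write $R=\Z^\Sigma$ for the pro-$\Sigma$ completion of $\Z$ and $\chi:G\to R^*$ for the cyclotomic character. An element of $k^*$ also stands for its Kummer class in $H^1(G,R(\chi))$. The class $[f]\in H^1(G,R(\chi^{n-1}))$ is defined in \ref{representation}.

\tpoint{Theorem \textup{(Wickelgren)}}\label{intro_Galois}{\em Let $a,b\in k^*$ with $b=1-a$ or $b=-a$. The order $n$ Massey product $\langle b^{-1},a^{-1},\ldots,a^{-1},b^{-1}\rangle$ contains $0$ and $\pm[f]\cup b$.}

\vspace{3mm}
Behind this lies a statement of group cohomology, the main theorem of \cite{W}. The geometric pro-$\Sigma$ fundamental group $\pi$ of $\cX$ is free on two generators $x,y$. There is an explicit homomorphism $\Phi$ from $\pi$ to unipotent matrices of size $n+1$. Composing $\Phi$ with a cocycle $p:G\to\pi/[\pi]_n$ gives a defining system, and the theorem says that for this system
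$$\langle-[p]_y,-[p]_x,\ldots,-[p]_x,-[p]_y\rangle=-[f]\cup[p]_y$$
whenever Ellenberg's obstruction $\delta_n[p]$ vanishes. We prove it as Theorem \ref{main}, together with the refinement for arbitrary $\delta_n[p]$ given in \cite[Remark 2.18]{W}.

The proof in \cite{W} lets $g\in G$ act on matrices through conjugation by $T_g=\operatorname{diag}(\chi(g)^n,\ldots,\chi(g),1)$. For this action $\Phi$ is not equivariant in general, and the work consists in following the discrepancy through a $2$-cocycle. We conjugate instead by
$$S_g=(1+f(g)E_{1,n})\,T_g .$$
Now there is no discrepancy: $\Phi$ and $S$ together form a representation of $\pi\rtimes G$. A splitting therefore gives a triangular representation of $G$, whose upper right entry trivializes the Massey product. The term $-[f]\cup[p]_y$ only records the effect of deleting $f$ from the $(1,n)$ entry. For sections, the conclusion is the following.

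\tpoint{Theorem \textup{(Wickelgren)}}\label{intro_sections}{\em If a $\pi_1^\Sigma$-section $p$ of $\Jac\cX$ lifts to $\cX$, then the order $n$ Massey product $\langle-[p]_y,-[p]_x,\ldots,-[p]_x,-[p]_y\rangle$ contains $0$ and $-[f]\cup[p]_y$.}

\vspace{3mm}
Theorems \ref{intro_sections} and \ref{intro_Galois} are Corollaries \ref{cor_sections} and \ref{cor_Galois} below.

\epoint{Remark} The method of \cite{W} needs the two factors $y$ to stand at the ends of the product \cite[Remark 1.3]{W}. Changing the action lets one of them move; see Proposition \ref{other}. That proposition is not used elsewhere.

\bpoint{Relation with earlier work} The only earlier proof of the main theorem known to us is that of \cite{W}, from which we take $\Phi$ and $f$. Our identity \eqref{conj} is a form of the commutator formula \cite[Lemma 2.15]{W}. Altering the $(1,n)$ entry of the defining system by $f$ also occurs there, in the proof of \cite[Corollary 3.8]{W}, after the main theorem has been established. The new step is to make this alteration first, in the action of $G$. It removes the need for the auxiliary normal subgroup and its lemmas, the separate proof of equivariance modulo the center, the identification of the Massey product with an extension class, and the evaluation of that class by normal forms in $\pi$ and the Witt--Hall identity. No result of \cite{W} is used in Section \ref{obstruction}.

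The correspondence between defining systems and unipotent matrices is due to Dwyer \cite{Dwyer}, and the obstructions $\delta_n$ to Ellenberg \cite{Ellenberg}. Products with a single $y$ are treated in \cite{Kyoto}. There the diagonal action already makes the representation equivariant, as for the polylogarithm local systems of \cite{Deligne}, and our argument is modeled on that case. Sharifi \cite{Sharifi} studies products $\langle x,\ldots,x,y\rangle$ by other methods, and Guillou \cite{Guillou} studies Massey products of $a$ and $1-a$ in motivic cohomology.

\section{The nilpotent obstruction as a Massey product}\label{obstruction}

Subsections \ref{notation}--\ref{Ellenberg} recall definitions. The proof occupies \ref{representation}--\ref{main}.

\bpoint{Notation}\label{notation} Fix $n\geq3$ and a set of primes $\Sigma$, and put $R=\Z^\Sigma$. We assume $(n-2)!\in R^*$, so that the matrix $A$ below is defined; see also Remark \ref{coefficients}. Let $\pi$ be the free pro-$\Sigma$ group on $x,y$, with closed lower central series $\pi=[\pi]_1\supseteq[\pi]_2\supseteq\cdots$. In this section $G$ is any discrete or profinite group acting continuously on $\pi$ by
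\begin{equation}\label{action}
gx=x^{\chi(g)},\qquad gy=\ff(g)^{-1}y^{\chi(g)}\ff(g),
\end{equation}
where $\chi:G\to R^*$ is a continuous character and $\ff:G\to[\pi]_2$ is continuous.

All cochains are continuous. For $1$-cochains $u,v$ with values in $R(\chi^i)$ and $R(\chi^j)$ respectively,
$$Du(g,h)=u(g)+\chi(g)^iu(h)-u(gh),\qquad (u\cup v)(g,h)=u(g)\chi(g)^jv(h).$$
A map $p:G\to\pi/[\pi]_n$ is a cocycle if $p(gh)=p(g)\cdot gp(h)$. Its coordinates in $\pi/[\pi]_2=R(\chi)x\oplus R(\chi)y$ are then cocycles $p_x,p_y$, with classes $[p]_x,[p]_y$.

Matrices have size $n+1$ and entries in $R$. The $E_{i,j}$ are the matrix units, and $E=E_{1,n+1}$. Let $U_{n+1}$ be the pro-$\Sigma$ group of upper triangular matrices with diagonal entries $1$, and let $\overline{U}_{n+1}=U_{n+1}/(1+RE)$. Put
$$T_g=\operatorname{diag}(\chi(g)^n,\ldots,\chi(g),1),\qquad gM=T_gMT_g^{-1},$$
so that $(gM)_{i,j}=\chi(g)^{j-i}M_{i,j}$.

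\bpoint{Massey products}\label{Massey} A {\em defining system} for $\langle z_1,\ldots,z_n\rangle$, where $z_i\in H^1(G,R(\chi))$, is a family of cochains $Z_{i,j}:G\to R(\chi^{j-i})$, indexed by $1\leq i<j\leq n+1$ with $(i,j)\neq(1,n+1)$, such that
$$DZ_{i,j}=\sum_{i<l<j}Z_{i,l}\cup Z_{l,j},\qquad [Z_{i,i+1}]=z_i.$$
Its {\em value} is the class of $\sum_{l=2}^nZ_{1,l}\cup Z_{l,n+1}$ in $H^2(G,R(\chi^n))$. The Massey product is the set of all values. We use two direct consequences of the definition.

\begin{enumerate}
\item[(a)] If a continuous map $N:G\to U_{n+1}$ satisfies
$$N(g)\cdot gN(h)=N(gh)+c(g,h)E,$$
then the $-N_{i,j}$ form a defining system with value $[c]$. Indeed, the $(i,j)$ entry of $N(g)\cdot gN(h)-N(gh)$ is $(DN_{i,j}+\sum_{i<l<j}N_{i,l}\cup N_{l,j})(g,h)$.
\item[(b)] Adding a cocycle $u$ to $Z_{1,n}$ gives another defining system for the same product, and adds $[u]\cup z_n$ to the value. Indeed, the only defining equation involving $Z_{1,n}$ is the one that prescribes $DZ_{1,n}$.
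\end{enumerate}

\bpoint{Ellenberg's obstruction}\label{Ellenberg} Given a cocycle $p:G\to\pi/[\pi]_n$, choose a continuous map $q:G\to\pi$ lifting it \cite[I.1.2]{Serre}. Then
\begin{equation}\label{d}
d(g,h)=q(g)\cdot gq(h)\cdot q(gh)^{-1}
\end{equation}
lies in $[\pi]_n$. By definition, $\delta_n[p]$ is the class of $d$ in $H^2(G,[\pi]_n/[\pi]_{n+1})$ \cite[I.5.6--5.7]{Serre}.

\bpoint{A representation of $\pi\rtimes G$}\label{representation} Put
$$X=E_{2,3}+\cdots+E_{n-1,n},\qquad Y=E_{1,2}+E_{n,n+1},$$
so that $X^{n-1}=0$ and $Y^2=0$. The matrices $A=\exp X$ and $B=1+Y$ are those of \cite{W}, and their powers are $A^t=\exp(tX)$ and $B^t=1+tY$ for $t\in R$. Let $\Phi:\pi\to U_{n+1}$ be the continuous homomorphism with $\Phi(x)=A$ and $\Phi(y)=B$.

Elements of $[U_{n+1}]_m$ vanish on the first $m-1$ superdiagonals. Hence $\Phi$ induces $\varphi:\pi/[\pi]_n\to\overline{U}_{n+1}$, and $\Phi(\gamma)=1+\mu(\gamma)E$ for $\gamma\in[\pi]_n$, where $\mu:[\pi]_n/[\pi]_{n+1}\to R$ is a homomorphism. Finally, set
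$$F_g=\Phi(\ff(g)),\qquad f(g)=(F_g)_{2,n+1}-(F_g)_{1,n},\qquad S_g=(1+f(g)E_{1,n})T_g.$$

\tpoint{Proposition}\label{rho}{\em The map $f:G\to R(\chi^{n-1})$ is a cocycle, and $\rho(\gamma,g)=\Phi(\gamma)S_g$ is a homomorphism $\pi\rtimes G\to\GL_{n+1}(R)$.}

\begin{proof}
Suppose that the middle block of $K\in U_{n+1}$, formed by rows and columns $2,\ldots,n$, is the identity. Multiplying out gives $YK=Y+K_{2,n+1}E$ and $KY=Y+K_{1,n}E$. As $KE=E$, it follows that
\begin{equation}\label{conj}
K^{-1}YK=Y+(K_{2,n+1}-K_{1,n})E.
\end{equation}
This applies to $K=F_g$, because the middle block of $\Phi$ is a homomorphism which kills $y$ and hence kills $[\pi]_2$. It also applies to $K=1-f(g)E_{1,n}$, and in both cases the right side is $Y+f(g)E$. Since moreover $E_{1,n}X=XE_{1,n}=0$, we obtain
$$S_gXS_g^{-1}=\chi(g)X,\qquad S_gYS_g^{-1}=\chi(g)F_g^{-1}YF_g.$$
By \eqref{action}, the equation
\begin{equation}\label{equivariance}
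S_g\Phi(\gamma)S_g^{-1}=\Phi(g\gamma)
\end{equation}
therefore holds for $\gamma=x$ and $\gamma=y$, and so for every $\gamma\in\pi$.

Next, $S_gS_hS_{gh}^{-1}=1+Df(g,h)E_{1,n}$. This matrix commutes with $\Phi(y)=1+Y$ by \eqref{equivariance}, so $Df(g,h)=0$ by \eqref{conj}. Thus $S_gS_h=S_{gh}$, which with \eqref{equivariance} says that $\rho$ is a homomorphism.
\end{proof}

Since $S_gES_g^{-1}=\chi(g)^nE$, equation \eqref{equivariance} also shows that $\mu$ is an equivariant map to $R(\chi^n)$.

\tpoint{Theorem}\label{main}{\em Let $p:G\to\pi/[\pi]_n$ be a cocycle. The cochains $-(\varphi\circ p)_{i,j}$ form a defining system for the order $n$ Massey product with two factors $-[p]_y$ and $n-2$ factors $-[p]_x$ displayed below, and relative to this system
$$\langle-[p]_y,-[p]_x,\ldots,-[p]_x,-[p]_y\rangle=\mu_*\delta_n[p]-[f]\cup[p]_y.$$
In particular, if $\delta_n[p]=0$, the value is $-[f]\cup[p]_y$.}

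\begin{proof}
Take $q$ and $d$ as in \eqref{d}, and write $\rho(q(g),g)=N(g)T_g$. Explicitly,
$$N(g)=\Phi(q(g))(1+f(g)E_{1,n})=\Phi(q(g))+f(g)E_{1,n}.$$
In $\pi\rtimes G$ we have $(q(g),g)(q(h),h)=(d(g,h),1)(q(gh),gh)$. Applying $\rho$ and cancelling $T_{gh}$ gives
$$N(g)\cdot gN(h)=N(gh)+\mu(d(g,h))E.$$
By \ref{Massey}(a), the $-N_{i,j}$ form a defining system with value $\mu_*\delta_n[p]$. Superdiagonal entries are additive on $U_{n+1}$, so the superdiagonal of $N$ is $(p_y,p_x,\ldots,p_x,p_y)$. The family $-(\varphi\circ p)_{i,j}$ is obtained from this system by adding $f$ to the $(1,n)$ entry. By \ref{Massey}(b), it is a defining system with value $\mu_*\delta_n[p]+[f]\cup(-[p]_y)$.
\end{proof}

\epoint{Remark} The system $-(\varphi\circ p)_{i,j}$ is the one called ``determined by $\varphi\circ p$'' in \cite{W}. So the last sentence of Theorem \ref{main} is \cite[Theorem 2.16]{W}, where the count of $n-1$ middle factors is a misprint for $n-2$.

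\epoint{Remark}\label{coefficients} The variant \cite[Remark 2.17]{W}, in which $m=n!$ is inverted in the coefficients, holds for any $\Sigma$. Replace $U_{n+1}$ by the group of unitriangular matrices over $\Z^\Sigma[1/m]$ with $(i,j)$ entry in $m^{i-j}\Z^\Sigma$. It contains $A$ and $B$, and it is pro-$\Sigma$ because a diagonal matrix conjugates it to the usual group. The proof is unchanged, with cochains of twist $\chi^w$ taking values in $m^{-w}\Z^\Sigma$.

\section{Applications to $\mathbb{P}^1-\{0,1,\infty\}$}

\bpoint{Notation and standard facts}\label{facts} Let $k,G,\cX,\Sigma,\chi$ be as in the introduction. Let $\pi$ be the maximal pro-$\Sigma$ quotient of the fundamental group of $\cX_{k^s}$ at the tangential base point $z=\epsilon$ \cite[\S15]{Deligne}. To pass from group theory to the curve we quote two standard facts, collected for arbitrary $k$ in \cite[\S3]{W}.

\begin{enumerate}
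\item[(i)] The group $\pi$ is free pro-$\Sigma$ on inertia generators $x$ at $0$ and $y$ at $1$, and $G$ acts by \eqref{action} with $\ff$ a cocycle valued in $[\pi]_2$; see \cite[XIII 2.12]{SGA1} and \cite{Ihara}. The map $\cX\to\Jac\cX$ induces $\pi\to\pi/[\pi]_2$. Thus $\pi_1^\Sigma$-sections of $\cX$ and of $\Jac\cX$ are cocycles $G\to\pi$ and $G\to\pi/[\pi]_2$, respectively.
\item[(ii)] A point $a\in\cX(k)$ gives a section of $\cX$ with $([p]_x,[p]_y)=(a,1-a)$. For $a\in k^*$, the tangential point $z=a/\epsilon$ at infinity gives a section with $([p]_x,[p]_y)=(a,-a)$. In both cases these are the Kummer classes of the leading coefficients of $z$ and $1-z$; see \cite[12.2.2]{PIA}.
\end{enumerate}

\tpoint{Corollary}\label{cor_sections}{\em Suppose a $\pi_1^\Sigma$-section $p$ of $\Jac\cX$ lifts to a section $\tilde p$ of $\cX$. Then $\langle-[p]_y,-[p]_x,\ldots,-[p]_x,-[p]_y\rangle$ contains $t[f]\cup[p]_y$ for every $t\in R$. The defining system determined by $\varphi\circ\tilde p$ gives $t=-1$.}

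\begin{proof}
With $q=\tilde p$ in \eqref{d} we have $d=1$, so Theorem \ref{main} gives the value $-[f]\cup[p]_y$. Now subtract $(t+1)f$ from the $(1,n)$ entry and use \ref{Massey}(b).
\end{proof}

\tpoint{Corollary}\label{cor_Galois}{\em Let $a,b\in k^*$ with $b=1-a$ or $b=-a$. Then the order $n$ Massey product $\langle b^{-1},a^{-1},\ldots,a^{-1},b^{-1}\rangle$ contains every multiple of $[f]\cup b$.}

\begin{proof}
Apply Corollary \ref{cor_sections} to the sections of \ref{facts}(ii).
\end{proof}

\bpoint{Moving one factor $y$} The construction of $S_g$ adapts to some other products with two factors $y$.

\tpoint{Proposition}\label{other}{\em Write $n=r+s+2$ with $0\leq r\leq s$. For every cocycle $q:G\to\pi$, the Massey product
$$\langle\underbrace{-[q]_x,\ldots,-[q]_x}_{r},-[q]_y,\underbrace{-[q]_x,\ldots,-[q]_x}_{s},-[q]_y\rangle$$
is defined and contains $0$.}

\begin{proof}
Note that $s\geq1$. Define $\Phi$ and $F_g$ as in \ref{representation}, but with $Y=E_{r+1,r+2}+E_{n,n+1}$ and $X=\sum_{i=1}^nE_{i,i+1}-Y$. Then $Y^2=0$ and $X^{s+1}=0$. Split the standard basis $e_1,\ldots,e_{n+1}$ into consecutive blocks of sizes $r+1$, $s+1$ and $1$, spanning $V_1,V_2,V_3$. The matrix $X$ preserves each $V_i$, while $Y$ maps $V_3\to V_2\to V_1\to0$. As before, the diagonal blocks of $F_g$ are identities, so $F_g^{-1}YF_g-Y\in\Hom(V_3,V_1)$.

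Let $\cH$ consist of the maps $V_2\to V_1$ commuting with $X$, extended by zero on $V_1\oplus V_3$. Then $1+\cH$ is a group normalized by the $T_g$, and $(1+H)Y(1+H)^{-1}=Y+HY$ for $H\in\cH$. The module $V_2$ is free over $R[X]/(X^{s+1})$ on $e_n=Ye_{n+1}$, and $X^{s+1}V_1=0$. So $H\mapsto HY$ is an isomorphism $\cH\to\Hom(V_3,V_1)$. Define $H_g\in\cH$ by $H_gY=F_g^{-1}YF_g-Y$, and put $S_g=(1+H_g)T_g$.

Equation \eqref{equivariance} again holds on $x$ and $y$, hence on $\pi$. Therefore $S_gS_hS_{gh}^{-1}\in1+\cH$ commutes with $Y$, and so equals $1$. It follows that $N(g)=\Phi(q(g))(1+H_g)$ satisfies $N(g)\cdot gN(h)=N(gh)$. The only superdiagonal entry of $H_g$ that could be nonzero is the $(r+1,r+2)$ entry, and it vanishes because $H_ge_{r+2}=X^sH_ge_n\in XV_1$. So $N$ has the same superdiagonal as $\Phi\circ q$, and \ref{Massey}(a) completes the proof.
\end{proof}

\epoint{Remark} Taking $r=s=1$ shows that $\langle a^{-1},(1-a)^{-1},a^{-1},(1-a)^{-1}\rangle$ contains $0$ in Galois cohomology for all $a\in k^*-\{1\}$. According to \cite[\S1.5]{W}, this alternating pattern is one of the two of order four that the motivic results of \cite{Guillou} leave aside.

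\begin{thebibliography}{99}

\bibitem{Deligne} P. Deligne, {\em Le groupe fondamental de la droite projective moins trois points}, Galois groups over $\mathbb{Q}$, MSRI Publ. 16, Springer, 1989, 79--297.

\bibitem{Dwyer} W. G. Dwyer, {\em Homology, Massey products and maps between groups}, J. Pure Appl. Algebra 6 (1975), 177--190.

\bibitem{Ellenberg} J. Ellenberg, {\em 2-nilpotent quotients of fundamental groups of curves}, preprint, 2000.

\bibitem{SGA1} A. Grothendieck, {\em Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{Guillou} B. J. Guillou, {\em The motivic fundamental group of the punctured projective line}, arXiv:0903.1705.

\bibitem{Ihara} Y. Ihara, {\em Braids, Galois groups, and some arithmetic functions}, Proc. ICM (Kyoto, 1990), Math. Soc. Japan, 1991, 99--120.

\bibitem{Serre} J.-P. Serre, {\em Galois cohomology}, Springer, 1997.

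\bibitem{Sharifi} R. Sharifi, {\em Massey products and ideal class groups}, J. Reine Angew. Math. 603 (2007), 1--33.

\bibitem{PIA} K. Wickelgren, {\em On 3-nilpotent obstructions to $\pi_1$ sections for $\mathbb{P}^1_{\mathbb{Q}}-\{0,1,\infty\}$}, The arithmetic of fundamental groups (PIA 2010), Springer, 2012; arXiv:1011.0655.

\bibitem{Kyoto} K. Wickelgren, {\em $n$-Nilpotent obstructions to $\pi_1$ sections of $\mathbb{P}^1-\{0,1,\infty\}$ and Massey products}, Adv. Stud. Pure Math. 63 (2012); arXiv:1107.1790.

\bibitem{W} K. Wickelgren, {\em Massey products $\langle y,x,x,\ldots,x,x,y\rangle$ in Galois cohomology via rational points}, arXiv:1601.06318. Numbering refers to the version of January 2016.

\end{thebibliography}

\end{document}
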